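\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\real}{\mathbf{R}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\expec}{\mathbf{E}}
\DeclareMathOperator{\prob}{\mathbf{P}}

\begin{document}

\title[A short proof of local independence]
{A short proof of the local independence of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Norros and Saksman showed that the increments of fractional Brownian
motion near two distinct times become independent as the neighbourhoods
shrink, and they found the precise asymptotics of the angle and of the
mutual information. We give a short proof of their theorem, error terms
included. One beta integral and the binomial series take the place of the
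theory of fractional Sobolev spaces. The argument treats all Hurst indices
at once, and it also yields smaller error terms.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Fix $H\in(0,1)$ and let $X=(X_t)_{t\in\real}$ be a fractional Brownian
motion (FBM) of index $H$, that is, a centered Gaussian process with
\begin{equation}\label{eq:cov}
\expec X_sX_t=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big).
\end{equation}
For any $a\in\real$ and $h>0$, the process $h^{-H}(X_{a+ht}-X_a)$ is again
an FBM of the same index.

Unless $H=\frac12$, increments over disjoint intervals are correlated.
Norros and Saksman \cite{NS} proved that this dependence nevertheless
disappears on small scales. The mutual information between the increments
in the $\varepsilon$-neighbourhoods of two distinct times tends to zero
with $\varepsilon$, a property which they named \emph{local independence}.
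Their main theorem gives the leading term, together with an error
estimate, both for this information and for the cosine of the angle
between the two Gaussian spaces. The orders are $\varepsilon^{4-4H}$ and
$\varepsilon^{2-2H}$, respectively.

The proof in \cite{NS} identifies the Gaussian spaces with homogeneous
Sobolev spaces, using the Fourier transform of Riesz kernels and analytic
continuation. It goes on to use the boundedness of sharp cut-offs on these
spaces, their duality, a comparison with the inhomogeneous spaces, and a
Hilbert--Schmidt embedding. The proof in this note needs none of these
steps. We expand the covariance between the two intervals in monomials
$s^mt^n$. A beta integral shows that each monomial is the kernel of a rank
one operator whose norm is at most a constant times $2^{m+n}$. What
remains is to sum a geometric series. The only results that we quote for
the proof are the Mandelbrot--Van Ness representation and the
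Gelfand--Yaglom formula.

From \cite{NS} we keep the reduction by scaling, the use of the
Gelfand--Yaglom formula, and the idea of splitting off a main term of rank
one. The Mandelbrot--Van Ness representation was applied to these
questions by Picard. Combining it with fractional calculus, he obtained
upper bounds for the correlation \cite[Appendix]{Picard1} and for the
information \cite[Section~5]{Picard2}. Our series is in the spirit of the
multipole expansion of potential theory. The decay exponent of the
information has also appeared recently in the physics literature
\cite{KRV}.

Sections \ref{se:monomials} and \ref{se:information} contain the beta
integral and the Gelfand--Yaglom formula. The theorem is stated and proved
in Section \ref{se:main}. Section \ref{se:general}, which is not needed
for that proof, improves the error terms and treats the case where one of
the intervals is a half-line.

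\section{Preliminaries I: monomials as covariances}\label{se:monomials}

We write $(U,V)=\expec UV$ and $\|U\|^2=\expec U^2$, and $P_A$ denotes the
orthogonal projection onto a closed subspace $A$ of $L^2(\prob)$. For an
interval $J$, let $E_J$ be the closed linear span of the increments
$X_u-X_v$ with $u,v\in J$. Since $X_0=0$ and $X$ is continuous in $L^2$,
the space $E_{(0,1)}$ is the closed span of $\{X_t:0\le t\le1\}$.

All our statements depend only on the law of $X$. We may therefore assume
that $X$ is given by the representation of Mandelbrot and Van Ness
\cite{MVN},
\begin{equation}\label{eq:mvn}
X_t=c_H\int_\real\big((t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big)\,dW_u .
\end{equation}
Here $W$ is a two-sided Brownian motion, $c_H>0$ is a constant, and
$x_+^\alpha$ means $x^\alpha$ for $x>0$ and $0$ otherwise.

\begin{lemma}\label{le:monomials}
There are $\xi_1,\xi_2,\ldots\in E_{(0,1)}$ and a constant $C=C(H)$ such
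that
$$
(\xi_n,X_t)=t^n\quad\text{for }0\le t\le1,
\qquad\text{and}\qquad \|\xi_n\|\le C2^n .
$$
\end{lemma}

\begin{proof}
The Wiener integral $\zeta_n:=\int_0^1u^{n-H-1/2}\,dW_u$ has variance
$1/(2n-2H)\le 1/(2-2H)$. For $0<t\le1$, formula \eqref{eq:mvn} and the
substitution $u=tv$ give
$$
(\zeta_n,X_t)=c_H\int_0^t(t-u)^{H-1/2}u^{n-H-1/2}\,du=b_nt^n,
$$
where
$$
b_n:=c_H\int_0^1(1-v)^{H-1/2}v^{n-H-1/2}\,dv
\ \ge\ 2^{-n}c_H\int_{1/2}^1(1-v)^{H-1/2}\,dv .
$$
Projecting onto $E_{(0,1)}$ preserves these covariances and does not
increase the norm. Hence $\xi_n:=b_n^{-1}P_{E_{(0,1)}}\zeta_n$ has the
required properties.
\end{proof}

This computation is the classical formula for the fractional integral of a
power. It says that $t^n$ lies in the Cameron--Martin space of FBM on
$[0,1]$, a known fact which also follows from the full description of that
space in \cite{DU,Picard2}.

\section{Preliminaries II: angle and information in terms of one
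operator}\label{se:information}

Let $A$ and $B$ be non-zero closed subspaces of a separable Hilbert space
of centered, jointly Gaussian variables. The number
$\cos\sphericalangle(A,B)$ is the supremum of $(U,V)$ over unit vectors
$U\in A$ and $V\in B$. The mutual information is
$$
I(A:B):=\sup\sum_{i,j}\prob(F_i\cap G_j)
\log\frac{\prob(F_i\cap G_j)}{\prob(F_i)\prob(G_j)},
$$
where $\{F_i\}$ and $\{G_j\}$ range over the finite partitions of the
probability space that are measurable with respect to $\sigma(A)$ and
$\sigma(B)$, respectively.

Both quantities are determined by $S:=P_B|_A:A\to B$, the unique bounded
operator with $(SU,V)=(U,V)$ for all $U\in A$ and $V\in B$. Directly from
the definition,
\begin{equation}\label{eq:angle}
\cos\sphericalangle(A,B)=\|S\|.
\end{equation}
Recall that the Hilbert--Schmidt norm is given by
$\|S\|_{\HS}^2=\sum_j\|Se_j\|^2$ for any orthonormal basis $(e_j)$ of $A$,
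and that $\|S\|\le\|S\|_{\HS}$. For $\xi\in A$ and $\eta\in B$ we write
$\xi\otimes\eta$ for the operator $U\mapsto(U,\xi)\eta$. Both of its norms
equal $\|\xi\|\,\|\eta\|$.

\begin{theorem}[Gelfand and Yaglom \cite{GY}]\label{th:GY}
If $\|S\|<1$ and $\|S\|_{\HS}<\infty$, then
$$
I(A:B)=-\tfrac12\sum_j\log(1-\lambda_j),
$$
where the $\lambda_j$ are the eigenvalues of $S^*S$, counted with
multiplicity.
\end{theorem}

We have $\sum_j\lambda_j=\|S\|_{\HS}^2$, and $x\le-\log(1-x)\le x+x^2$ for
$0\le x\le\frac12$. Consequently,
\begin{equation}\label{eq:info}
0\le I(A:B)-\tfrac12\|S\|_{\HS}^2\le\tfrac12\|S\|_{\HS}^4
\qquad\text{whenever }\|S\|_{\HS}^2\le\tfrac12 .
\end{equation}

\section{Statement and proof of the main theorem}\label{se:main}

We abbreviate $E_{t,\varepsilon}:=E_{(t-\varepsilon,t+\varepsilon)}$.

\begin{theorem}[Norros and Saksman \cite{NS}]\label{th:main}
For every $H\in(0,1)$ there is a constant $r_H\ge0$, positive when
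$H\ne\frac12$, such that for any $t_1\ne t_2$, as $\varepsilon\searrow0$,
\begin{align}
\cos\sphericalangle(E_{t_1,\varepsilon},E_{t_2,\varepsilon})
&=r_H\Big(\frac{\varepsilon}{|t_1-t_2|}\Big)^{2-2H}
+O(\varepsilon^{3-2H}),\label{eq:main1}\\
I(E_{t_1,\varepsilon}:E_{t_2,\varepsilon})
&=\frac{r_H^2}{2}\Big(\frac{\varepsilon}{|t_1-t_2|}\Big)^{4-4H}
+O(\varepsilon^{4-4H+\delta_H}),\label{eq:main2}
\end{align}
with some $\delta_H>0$. In particular, FBM is locally independent.
\end{theorem}

\begin{proof}
Put $k:=|t_1-t_2|/(2\varepsilon)$ and assume that $k\ge8$. After a shift
and a scaling, the two spaces become $A=E_{(0,1)}$ and $B=E_{(k,k+1)}$.
Since $Y_t:=X_{k+t}-X_k$ is an FBM, the map $X_t\mapsto Y_t$,
$0\le t\le1$, extends to an isometry of $A$ onto $B$. Let $\eta_n\in B$ be
the image of the variable $\xi_n$ from Lemma \ref{le:monomials}. Then
$(\eta_n,Y_t)=t^n$ and $\|\eta_n\|=\|\xi_n\|$.

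For $s,t\in[0,1]$, formula \eqref{eq:cov} gives
$$
(X_s,Y_t)=\tfrac12\big((k+t)^{2H}+(k-s)^{2H}-k^{2H}-(k+t-s)^{2H}\big).
$$
Expand the last term in powers of $s$ and $t$ by the binomial series,
which converges absolutely because $s+t<k$. The other three terms cancel
exactly those monomials from which $s$ or $t$ is missing. Thus
\begin{equation}\label{eq:scalar}
(X_s,Y_t)=\sum_{m,n\ge1}a_{mn}k^{2H-m-n}s^mt^n,\qquad
a_{mn}:=\frac{(-1)^{m+1}}{2}\binom{2H}{m+n}\binom{m+n}{m}.
\end{equation}
We claim that, correspondingly,
\begin{equation}\label{eq:series}
S=\sum_{m,n\ge1}a_{mn}k^{2H-m-n}\,\xi_m\otimes\eta_n .
\end{equation}
Indeed, $\big|\binom{2H}{N}\big|=2H\prod_{j=1}^{N-1}\frac{|2H-j|}{j+1}\le2$,
so that $\sum_{m+n=N}|a_{mn}|\le2^N$. By Lemma \ref{le:monomials},
\begin{equation}\label{eq:tail}
\sum_{m+n\ge3}|a_{mn}|\,k^{2H-m-n}\|\xi_m\|\,\|\eta_n\|
\le C^2k^{2H}\sum_{N\ge3}\Big(\frac4k\Big)^N\le128\,C^2k^{2H-3}.
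\end{equation}
Hence the series in \eqref{eq:series} converges in the Hilbert--Schmidt
norm. By \eqref{eq:scalar}, its sum $S'$ satisfies
$(S'X_s,Y_t)=(X_s,Y_t)=(SX_s,Y_t)$. The $X_s$ and the $Y_t$ span dense
subspaces of $A$ and $B$, so $S'=S$, as claimed.

Both norms of the term $m=n=1$ in \eqref{eq:series} equal $\rho k^{2H-2}$,
where
$$
\rho:=H|2H-1|\,\|\xi_1\|^2 .
$$
Since $(\xi_1,X_1)=1$, we have $\rho>0$ for $H\ne\frac12$. The remaining
terms are controlled by \eqref{eq:tail}, and so
$$
\|S\|=\rho k^{2H-2}+O(k^{2H-3}),\qquad
\|S\|_{\HS}=\rho k^{2H-2}+O(k^{2H-3}).
$$
By \eqref{eq:angle}, the first relation is \eqref{eq:main1} with
$r_H:=2^{2-2H}\rho$. By \eqref{eq:info}, the second one gives
$$
I(A:B)=\tfrac12\rho^2k^{4H-4}+O(k^{4H-5})+O(k^{8H-8}),
$$
which is \eqref{eq:main2} with $\delta_H=\min(1,4-4H)$.
\end{proof}

\begin{remark}
The constant can be evaluated. It is shown in \cite{NVV} that a suitable
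multiple $M$ of $\int_0^1(u(1-u))^{1/2-H}\,dX_u$, the value at time $1$ of
Molchan's martingale, satisfies $(M,X_t)=t$ for $0\le t\le1$ and
$$
\|M\|^2=\frac{\Gamma(\frac32-H)}{2H\,\Gamma(H+\frac12)\,\Gamma(3-2H)}.
$$
An element of $E_{(0,1)}$ is determined by its covariances with these
$X_t$, so $\xi_1=M$. The duplication formula for the Gamma function now
gives
$$
r_H=\frac{\sqrt\pi\,|H-\frac12|}{\Gamma(H+\frac12)\,\Gamma(2-H)} .
$$
\end{remark}

\section{Refinements and generalizations}\label{se:general}

A symmetry of the series \eqref{eq:series} improves the error terms.

\begin{corollary}\label{co:sharp}
The error in \eqref{eq:main1} is $O(\varepsilon^{4-2H})$, and
\eqref{eq:main2} holds with $\delta_H=\min(2,4-4H)$.
\end{corollary}

\begin{proof}
If $H=\frac12$ then $S=0$, so we may assume that $\rho>0$. Identify $B$
with $A$ through the isometry used above. Then $S=k^{2H-2}F(1/k)$, where
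$$
F(h):=\sum_{m,n\ge1}a_{mn}h^{m+n-2}\,\xi_m\otimes\xi_n
$$
converges in the Hilbert--Schmidt norm for real $h$ with $|h|<\frac14$.
From $a_{nm}=(-1)^{m+n}a_{mn}$ we get $F(-h)=F(h)^*$. The analytic
function $\|F(h)\|_{\HS}^2$ is therefore even, and so it equals
$\rho^2+O(h^2)$.

The operator $F(0)$ vanishes on the orthogonal complement of $\xi_1$.
Using an orthonormal basis that starts with $\xi_1/\|\xi_1\|$, we find
$$
0\le\|F(h)\|_{\HS}^2-\|F(h)\|^2\le\|F(h)-F(0)\|_{\HS}^2=O(h^2).
$$
Thus both norms of $S$ equal $\rho k^{2H-2}+O(k^{2H-4})$, and it remains
to apply \eqref{eq:angle} and \eqref{eq:info}.
\end{proof}

Lemma \ref{le:monomials} also gives the companion result of \cite{NS}, in
which only one of the intervals shrinks.

\begin{theorem}[Norros and Saksman \cite{NS}]\label{th:halfline}
There are constants $\delta_H'>0$ and $r_H'\ge0$, with $r_H'>0$ when
$H\ne\frac12$, such that for any $t>0$, as $\varepsilon\searrow0$,
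\begin{align*}
\cos\sphericalangle(E_{(-\infty,0)},E_{t,\varepsilon})
&=r_H'(\varepsilon/t)^{1-H}+O(\varepsilon^{2-H}),\\
I(E_{(-\infty,0)}:E_{t,\varepsilon})
&=\tfrac12(r_H')^2(\varepsilon/t)^{2-2H}+O(\varepsilon^{2-2H+\delta_H'}).
\end{align*}
\end{theorem}

\begin{proof}
Put $h:=2\varepsilon/(t-\varepsilon)$ and assume that $0<h\le\frac14$. By
scaling, we may take $A=E_{(-\infty,0)}$ and $B=E_{(1,1+h)}$. The process
$Y_s:=h^{-H}(X_{1+hs}-X_1)$ is an FBM. As before, there are $\eta_n\in B$
with $(\eta_n,Y_s)=s^n$ for $0\le s\le1$ and $\|\eta_n\|=\|\xi_n\|$.

By \eqref{eq:mvn}, every $U\in A$ is a Wiener integral over $(-\infty,0)$.
On that half-line the integrand of $Y_s$ is
$c_Hh^{-H}\big((1-u+hs)^{H-1/2}-(1-u)^{H-1/2}\big)$, and its binomial
series in $hs$ converges in $L^2(-\infty,0)$. Hence
\begin{equation}\label{eq:half}
(U,Y_s)=\sum_{n\ge1}h^{n-H}(U,\theta_n)\,s^n,
\end{equation}
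where
$$
\theta_n:=c_H\binom{H-1/2}{n}\,P_A\int_{-\infty}^0(1-u)^{H-1/2-n}\,dW_u .
$$
These variables do not depend on $h$, and
$\|\theta_n\|\le c_H(2n-2H)^{-1/2}$. As in the proof of Theorem
\ref{th:main}, it follows that
$S=\sum_{n\ge1}h^{n-H}\theta_n\otimes\eta_n$, and that both norms of $S$
equal $\|\theta_1\|\,\|\xi_1\|\,h^{1-H}+O(h^{2-H})$. Since
$h=2\varepsilon/t+O(\varepsilon^2)$, the two formulas follow from
\eqref{eq:angle} and \eqref{eq:info}, with
$r_H'=2^{1-H}\|\theta_1\|\,\|\xi_1\|$ and $\delta_H'=\min(1,2-2H)$.

Finally, take $U=X_{-1}$ in \eqref{eq:half} and differentiate at $s=0$,
using \eqref{eq:cov}. This gives $(X_{-1},\theta_1)=H(1-2^{2H-1})$, so
$\theta_1\ne0$ when $H\ne\frac12$.
\end{proof}

\end{document}
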